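\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\im}{Im}

\title{All wavefunction matching conditions generated by von Roos effective mass Hamiltonians at abrupt heterojunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine every matching condition that arises when a smooth monotone mass profile in a von Roos Hamiltonian is squeezed into an abrupt heterojunction. For $\alpha=\gamma$ there is only the condition of Morrow and Brownstein. For every ordering with $\alpha\neq\gamma$ and any two different masses, all real, current conserving and causal conditions arise, including energy dependent ones, and any continuous transmission curve can be approximated. In that case a bound state always falls to $-\infty$. We obtain the sharp upper bound on its energy for every ordering and mass ratio.
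\end{abstract}

\section{Introduction}

A particle with position dependent effective mass $m(x)$ is usually described by the kinetic energy operator of von Roos \cite{roos},
\begin{equation}\label{roos}
\hat T=\tfrac14\left(m^{\alpha}\mathbf p\,m^{\beta}\mathbf p\,m^{\gamma}+m^{\gamma}\mathbf p\,m^{\beta}\mathbf p\,m^{\alpha}\right),\qquad \alpha+\beta+\gamma=-1 .
\end{equation}
At a jump of the mass this expression has no meaning by itself, and matching conditions must be supplied. Current conservation allows a large family of them \cite{balian,gadella,cunden}. The question is which ones belong to a given ordering.

Morrow and Brownstein \cite{mb} argued that the junction is impenetrable unless
\begin{equation}\label{MB}
\alpha=\gamma ,
\end{equation}
in which case $m^\alpha\psi$ and $m^\beta(m^\alpha\psi)'$ are continuous. Thomsen, Einevoll and Hemmer \cite{teh} found diverging energies when eq.~(\ref{MB}) fails. Vubangsi, Tchoffo and Fai \cite{vtf} proposed two orderings that violate eq.~(\ref{MB}) and claimed acceptable transport for them. Other matching conditions for $\alpha\ne\gamma$ remain in use \cite{valencia}.

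We have two aims. The first is to find, for every ordering, all abrupt limits of smooth monotone mass profiles, with no potential added inside the junction. The answer for $\alpha\neq\gamma$ is that every condition compatible with time reversal, current conservation and causality is such a limit. The second is to find the least possible binding energy of the state that these orderings trap at the junction.

Section \ref{s2} reduces the ambiguity parameters. Section \ref{s3} classifies the matching conditions (Theorem \ref{t1}). Section \ref{s4} gives the limiting Hamiltonians and transmission curves (Theorems \ref{t2} and \ref{t3}), and section \ref{s5} the sharp bound on the ground state (Theorem \ref{t4}). Section \ref{s6} compares these results with earlier work, and section \ref{s7} concludes.

\section{Classes of the ambiguity parameters}\label{s2}

Let $m_1\ne m_2$ be positive. A \emph{grading} of width $w$ is a monotone $C^\infty$ function $m$ equal to $m_1$ for $x\le -w$ and to $m_2$ for $x\ge0$. We set $\hbar^2=2$ and study $\hat H=\hat T+V$ in $L^2(\R)$, where $V=0$ for $x<0$ and $V=V_0$ for $x>0$. Define
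\[
a=\tfrac12(\alpha+\gamma),\qquad \nu=\tfrac12|\alpha-\gamma|\,\mathrm{sgn}(m_2-m_1).
\]
Carrying out the derivatives in eq.~(\ref{roos}) gives
\[
\hat T\psi=-\Big(\frac{\psi'}{m}\Big)'-\Big[a\frac{m''}{m^2}-(2a+\alpha\gamma)\frac{m'^2}{m^3}\Big]\psi .
\]
Since $\alpha\gamma=a^2-\nu^2$, this is
\begin{equation}\label{split}
\hat T=-m^a\frac{\dd}{\dd x}m^\beta\frac{\dd}{\dd x}m^a-\nu^2\frac{m'^2}{m^3}.
\end{equation}
Violating eq.~(\ref{MB}) therefore adds an attractive term to a nonnegative operator.

Put $u=m^a\psi$, $v=m^\beta u'$ and $Y=(u,v)^{T}$. Inside the graded layer the equation $\hat H\psi=E\psi$ reads
\begin{equation}\label{sys}
u'=m^{-\beta}v,\qquad v'=-m^\beta\Big[\nu^2\Big(\frac{m'}{m}\Big)^2+Em\Big]u .
\end{equation}
The current $j(Y)=\im(\bar uv)=\im(\bar\psi\psi')/m$ obeys
\begin{equation}\label{current}
j'=-(\im E)\,|\psi|^2 .
\end{equation}

For $\nu\ne0$ we also use the variables
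\begin{equation}\label{vars}
y=\int_{-w}^x\sqrt m\,\dd x,\qquad \sigma=\nu\ln\frac m{m_1},\qquad r=\frac{2\beta+1}{4\nu}.
\end{equation}
The layer becomes $0\le y\le\ell$, where $\ell=\int_{-w}^0\sqrt m\,\dd x$ is its \emph{optical width}. Across it $\sigma$ rises from $0$ to
\[
\Lambda=\tfrac12\,|\alpha-\gamma|\,|\ln(m_2/m_1)| .
\]
Because $m^{\beta+1/2}$ is a constant multiple of $e^{2r\sigma}$, eq.~(\ref{split}) gives
\begin{equation}\label{ray}
\frac{\langle\psi,\hat T\psi\rangle}{\|\psi\|^2}=\frac{\int e^{2r\sigma}\left(|u_y|^2-\sigma_y^2|u|^2\right)\dd y}{\int e^{2r\sigma}|u|^2\,\dd y}.
\end{equation}
Table \ref{tab} lists some orderings.

\begin{table}[h]
\centering
\caption{Reduced parameters of some orderings}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $\alpha$ & $\beta$ & $\gamma$ & $|\nu|$ & $|r|$\\ \hline\hline
BenDaniel--Duke & $0$ & $-1$ & $0$ & $0$ & --\\ \hline
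Mustafa--Mazharimousavi & $-\frac14$ & $-\frac12$ & $-\frac14$ & $0$ & --\\ \hline
Gora--Williams & $-1$ & $0$ & $0$ & $\frac12$ & $\frac12$\\ \hline
Li--Kuhn & $0$ & $-\frac12$ & $-\frac12$ & $\frac14$ & $0$\\ \hline
Sets 1 and 2 of \cite{vtf} & $-\frac{3\mp\sqrt2}4$ & $-\frac12$ & $\frac{1\mp\sqrt2}4$ & $\frac{2\mp\sqrt2}4$ & $0$\\ \hline
\end{tabular}
\end{table}

For $\beta=-\frac12$, eq.~(\ref{ray}) shows that $\hat T$ is unitarily equivalent to $-\dd^2/\dd y^2-\sigma_y^2$. The two sets of \cite{vtf} are thus not isospectral to the constant mass problem, contrary to what is stated there. The cause is a sign error. The conditions imposed in \cite{vtf} amount to $\alpha+\gamma=-\frac12$ and $\alpha\gamma=\frac1{16}$. They lead to $16\gamma^2+8\gamma+1=0$, and hence only to $\alpha=\gamma=-\frac14$. Transport for $\alpha\neq\gamma$ needs a different argument.

\section{Matching conditions at abrupt heterojunctions}\label{s3}

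The transfer matrix of a grading is defined by $Y(0)=M_m(E)Y(-w)$. We call $M(E)$ an \emph{abrupt limit} if it is the limit of the transfer matrices of a sequence of gradings whose widths tend to zero. All limits of matrix functions are understood locally uniformly in $E\in\mathbb C$. The corresponding matching condition is
\begin{equation}\label{match}
Y(0+)=M(E)\,Y(0-).
\end{equation}

We call an entire $2\times2$ matrix function $M(E)$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $M(E)$ is real for real $E$, and $\det M(E)=1$;
\item[(ii)] $j(M(E)Y)\le j(Y)$ for all $Y\in\mathbb C^2$ whenever $\im E>0$.
\end{enumerate}
Property (i) expresses time reversal and current conservation, and (ii) is causality. Products and limits of admissible functions are admissible, and so is every constant matrix in $SL(2,\R)$. By eqs.~(\ref{sys}) and (\ref{current}), every $M_m$ is admissible. Hence so is every abrupt limit.

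If $\nu=0$, the coefficients in eq.~(\ref{sys}) are bounded uniformly over all gradings, so $M_m(E)=I+O(w)$. From now on let $\nu\ne0$. We show in four steps that every admissible function is an abrupt limit. Multiplying $m$ by a constant only rescales $E$ and conjugates $M_m$ by a constant positive diagonal matrix, so in this section we take $m_2=1$.

We use two tools. Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The first is the theorem of Potapov and de Branges \cite{potapov,debranges,remling}: every admissible $M$ can be written as $M(E)=M(0)U(1,E)$, where
\begin{equation}\label{canon}
\partial_tU=E\,J\,\Gamma(t)\,U,\qquad U(0,E)=I,
\end{equation}
for some integrable, real, positive semidefinite matrix function $\Gamma$ on $[0,1]$.

The second is an estimate. Let $\Phi(x)$ be the fundamental matrix of a layer at $E=0$, and let $\xi(x)^T$ be its first row. The fundamental matrix at energy $E$ is $\Phi U$, with $U'=Em^{\beta+1}J\xi\xi^TU$. By Gronwall's inequality the transfer matrix satisfies
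\begin{equation}\label{est}
\|M(0)^{-1}M(E)-I\|\le\exp\Big(|E|\int m^{\beta+1}|\xi|^2\,\dd x\Big)-1 .
\end{equation}

\medskip\noindent\emph{Step 1: combs of attractive wells.}
A slab of unit mass and length $\varepsilon>0$, and a $\delta$ well of strength $c>0$, have the transfer matrices
\[
F_\varepsilon(E)=\begin{pmatrix}\cos\varepsilon\sqrt E&E^{-1/2}\sin\varepsilon\sqrt E\\-\sqrt E\sin\varepsilon\sqrt E&\cos\varepsilon\sqrt E\end{pmatrix},\qquad
W(c)=\begin{pmatrix}1&0\\-c&1\end{pmatrix}.
\]
A \emph{comb} is a finite product of such matrices, and its length is the sum of the slab lengths. Eq.~(\ref{est}) holds for combs by the same proof. Let $\mathcal C$ be the set of limits of combs whose lengths tend to zero. It is closed under products and, by a diagonal argument, under limits.

\medskip\noindent\emph{Step 2: $\mathcal C$ contains $SL(2,\R)$.}
Let $N\in SL(2,\R)$ with $N_{12}<0$. For small $\varepsilon$ the numbers
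\[
c_1=\frac1\varepsilon-\frac{1+N_{11}}{N_{12}},\qquad c_2=\frac{2\varepsilon-N_{12}}{\varepsilon^2},\qquad c_3=\frac1\varepsilon-\frac{1+N_{22}}{N_{12}}
\]
are positive. At $E=0$,
\[
F_\varepsilon W(c_2)F_\varepsilon=\begin{pmatrix}N_{12}/\varepsilon-1&N_{12}\\-c_2&N_{12}/\varepsilon-1\end{pmatrix}.
\]
It follows that the comb $W(c_3)F_\varepsilon W(c_2)F_\varepsilon W(c_1)$ has the entries $N_{11}$, $N_{12}$ and $N_{22}$ at $E=0$. Its determinant is $1$, so it equals $N$ there.

Along this comb $\xi^T$ is piecewise linear. Its values at the three wells are
\[
(1,0),\qquad \big(\varepsilon(1+N_{11})/N_{12},\ \varepsilon\big),\qquad (N_{11},N_{12}).
\]
These stay bounded as $\varepsilon\to0$, so by eq.~(\ref{est}) the comb equals $N+O(\varepsilon)$. Thus $N\in\mathcal C$. Matrices with $N_{12}=0$ follow by closure. Those with $N_{12}>0$ follow because $-I=(-J)^2\in\mathcal C$.

\medskip\noindent\emph{Step 3: $\mathcal C$ contains every admissible function.}
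Fix $\tau>0$ and let $D=\diag(\sqrt{\varepsilon/\tau},\sqrt{\tau/\varepsilon})$. As $\varepsilon\to0$,
\[
DF_\varepsilon(E)D^{-1}\longrightarrow\begin{pmatrix}1&0\\-\tau E&1\end{pmatrix}=\exp(\tau EJe_1e_1^T),\qquad e_1=(1,0)^T .
\]
For each fixed $\varepsilon$, Step 2 lets us approximate $D$ and $D^{-1}$ by arbitrarily short combs. The limit therefore lies in $\mathcal C$. Conjugating by a rotation, which lies in $\mathcal C$ and commutes with $J$, replaces $e_1$ by any unit vector.

A constant matrix $\Gamma\ge0$ is a nonnegative combination of two rank one projections. The Lie product formula then gives $\exp(EJ\Gamma)\in\mathcal C$. So $U(1,\cdot)\in\mathcal C$ whenever $\Gamma(t)$ in eq.~(\ref{canon}) is a step function. Positive semidefinite step functions approximate any allowed $\Gamma$ in $L^1$, and $U$ depends continuously on $\Gamma\in L^1$. Hence $M(0)U(1,\cdot)\in\mathcal C$ for every admissible $M$.

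\medskip\noindent\emph{Step 4: from combs to gradings.}
The key fact is that a well of any strength can be made from an arbitrarily small change of mass, of either sign. Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Let $\ln m$ change by
\begin{equation}\label{step}
h\,\chi\Big(\frac{x-x_0}{\varepsilon_h}\Big),\qquad \varepsilon_h=\frac{\nu^2h^2}{c}\int_0^1\chi'^2 ,
\end{equation}
starting from a value that is $O(h)$. Then $\int\nu^2(m'/m)^2\dd x=c$ across this step. In eq.~(\ref{sys}), the coefficient of $v$ has $L^1$ norm $O(h^2)$. The coefficient of $u$ is bounded in $L^1$, and its integral tends to $-c$. So the transfer matrix of the step tends to $W(c)$ as $h\to0$.

Next let $G(E)$ be the transfer matrix of a ramp of width $w_0$, along which $\ln m$ goes from $\ln m_1$ to $0$ with the shape $\chi$. At $E=0$ eq.~(\ref{sys}) is scale invariant. With $x$ measured from the start of the ramp, $\xi^T=(u_1(x/w_0),\,w_0u_2(x/w_0))$, where $u_1$ and $u_2$ do not depend on $w_0$. Eq.~(\ref{est}) gives
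\begin{equation}\label{ramp}
G(0)^{-1}G(E)=I+O(w_0).
\end{equation}

Now fix an admissible $M$, a compact set of energies and a tolerance. We make three choices in order.
\begin{enumerate}
\item Choose $w_0$ so small that $M(E)G(0)^{-1}G(E)$ is close to $M(E)$, using eq.~(\ref{ramp}).
\item By Step 3, choose a comb $\mathsf C$ of length below $w_0$ so close to the admissible function $M(E)G(0)^{-1}$ that $\mathsf C(E)G(E)$ is close to $M(E)$. Let $n$ be its number of wells.
\item Choose a small $h$ with the sign of $m_2-m_1$. Let the ramp end at $\ln m=-nh$ instead of $0$. Follow it by the comb, with each well replaced by a step (\ref{step}) and with the mass constant on each slab.
\end{enumerate}
For small $h$ the resulting profile is smooth and monotone, goes from $m_1$ to $1$, and has width below $3w_0$. Its transfer matrix tends to $\mathsf C(E)G(E)$ as $h\to0$. We have proved the following.

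\begin{theorem}\label{t1}
Let $m_1\ne m_2$. If $\alpha=\gamma$, the only abrupt limit is $M=I$, the Morrow--Brownstein condition. If $\alpha\ne\gamma$, the abrupt limits are exactly the admissible matrix functions.
\end{theorem}

\section{Transport properties at abrupt heterojunctions}\label{s4}

We first pass from transfer matrices to Hamiltonians. Let $\hat H_0$ be $-m^{-1}\dd^2/\dd x^2+V$ with the step mass, defined on $C_c^\infty(\R\setminus\{0\})$. Its self-adjoint extensions that commute with complex conjugation correspond to the real Lagrangian planes of boundary data $(Y(0-),Y(0+))$. Such a plane is either the graph (\ref{match}) of a constant $N\in SL(2,\R)$, or it is separated, with one real Robin or Dirichlet condition on each side. We call these extensions the \emph{real junctions}.

Take gradings whose widths tend to zero. Each $\hat H$ commutes with conjugation, and it agrees with $\hat H_0$ on any given test function once $w$ is small. So every self-adjoint resolvent limit is a real junction.

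Conversely, suppose $M_m(E)\to N\in SL(2,\R)$, and take $E=\ii$. Let $\psi_\pm$ be the solutions that equal a fixed decaying exponential near $\pm\infty$. The resolvent has the kernel
\[
\frac{\psi_-(\min\{x,x'\})\,\psi_+(\max\{x,x'\})}{v_-u_+-u_-v_+}.
\]
The data of $\psi_\pm$ at both ends of the layer converge to those of the junction $N$. The denominator has a nonzero limit, because $\ii$ is not an eigenvalue of that junction.

For $x,x'$ outside the layer, the difference between the two kernels is a product of decaying exponentials with a coefficient that tends to zero. Inside the layer, eq.~(\ref{current}) gives
\[
\int_{-w}^0|\psi_\pm|^2\dd x=j(Y_\pm(-w))-j(Y_\pm(0))\longrightarrow0,
\]
since $N$ preserves $j$. The part of the kernel with $x$ or $x'$ in the layer therefore tends to zero in $L^2(\R^2)$, as does that part of the limiting kernel. Hence the resolvents converge in Hilbert--Schmidt norm.

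Finally, every separated plane is the limit of the graphs of $R_+\diag(n,1/n)R_-$ as $n\to\infty$, for suitable rotations $R_\pm$. By Krein's formula the resolvent depends continuously on the plane. A diagonal argument and Theorem \ref{t1} give the following.

\begin{theorem}\label{t2}
Let $m_1\neq m_2$. If $\alpha\ne\gamma$, the self-adjoint norm resolvent limits of $\hat H$, along gradings whose widths tend to zero, are exactly the real junctions. If $\alpha=\gamma$, every such sequence converges to the junction $N=I$.
\end{theorem}

We turn to scattering at energies $E>\max(0,V_0)$. Put $Z_1=m_1^\beta\sqrt{m_1E}$ and $Z_2=m_2^\beta\sqrt{m_2(E-V_0)}$. On a side with admittance $Z$ write
\[
Y=Z^{-1/2}\big(b_++b_-,\ \ii Z(b_+-b_-)\big)^T .
\]
Then $b_\pm$ are the amplitudes of the right and left moving waves, and $j=|b_+|^2-|b_-|^2$. Solving eq.~(\ref{match}) with $b_-=0$ on the right gives the transmittivity
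\begin{equation}\label{trans}
\mathcal T(E)=\frac{4Z_1Z_2}{(Z_2M_{11}+Z_1M_{22})^2+(Z_1Z_2M_{12}-M_{21})^2}.
\end{equation}

Let $\mathcal I\subset(\max(0,V_0),\infty)$ be a compact interval, and let $\mathcal T_*:\mathcal I\to(0,1]$ be continuous. We construct an admissible $M$ whose transmittivity is close to $\mathcal T_*$. The method is the Schur algorithm, as in the synthesis of stepped impedance filters \cite{riblet}.

Choose $L>0$ such that $\theta=L\sqrt{m_1E}$ lies in $(0,\pi/2)$ on $\mathcal I$, and put $\zeta=e^{2\ii\theta}$. By the Weierstrass theorem there is a real polynomial $\Pi$, of degree $k$ say, with $\Pi(\cos2\theta)^2$ uniformly close to $1/\mathcal T_*-1$. Put $g(\zeta)=\zeta^k\Pi\big((\zeta+\zeta^{-1})/2\big)$ and $n=2k$. The Fej\'er--Riesz theorem gives a real polynomial $f$ of degree at most $n$ such that
\begin{equation}\label{fr}
|f|^2-|g|^2=1\ \text{ on }|\zeta|=1,\qquad f\neq0\ \text{ on }|\zeta|\le1,\qquad f(0)>0 .
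\end{equation}
By the maximum principle $|g/f|<1$ on the closed disc. With $\rho=g(0)/f(0)$, define the real polynomials
\[
\tilde f=\frac{f-\rho g}{\sqrt{1-\rho^2}},\qquad \tilde g=\frac{g-\rho f}{\zeta\sqrt{1-\rho^2}} .
\]
They again satisfy eq.~(\ref{fr}). If $n\ge1$, the coefficient of $\zeta^n$ in the identity $f(\zeta)f(1/\zeta)-g(\zeta)g(1/\zeta)=1$ shows that both have degree at most $n-1$. If $n=0$, then $(\tilde f,\tilde g)=(1,0)$. Iterating, we obtain
\begin{equation}\label{schur}
\binom fg=\prod_{i=0}^{n}\left[\frac1{\sqrt{1-\rho_i^2}}\begin{pmatrix}1&\rho_i\\\rho_i&1\end{pmatrix}\begin{pmatrix}1&0\\0&\zeta\end{pmatrix}\right]\binom10,\qquad -1<\rho_i<1 .
\end{equation}

Each factor describes an admissible element, acting on $(b_+,b_-)$ from its right end to its left end, with $Z=Z_1$. A slab of mass $m_1$ and length $L$ acts as $e^{-\ii\theta}\diag(1,\zeta)$. The constant transfer matrix $\diag(e^{-\mu},e^{\mu})$ with $\tanh\mu=\rho_i$ acts as the first matrix in the bracket. The stack (\ref{schur}) therefore emits a unit outgoing wave of admittance $Z_1$ when the incident amplitude has modulus $|f|$.

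It remains to convert $Z_1$ into $Z_2$ without reflection. Append the transfer matrix of a layer of mass $m_1$ with the potential $V_0\chi(x/L')$, which is admissible. By the Liouville--Green approximation \cite[Ch.~6]{olver}, it changes the admittance to $m_1^\beta\sqrt{m_1(E-V_0)}$ and acts on the amplitudes by phases, up to $O(1/L')$ uniformly on $\mathcal I$. This admittance is a constant multiple of $Z_2$, so one more constant diagonal matrix completes the conversion.

The product is admissible. Its transmittivity is $|f|^{-2}+O(1/L')$, which is as close to $\mathcal T_*$ as we wish. Now apply Theorem \ref{t1} and the continuity of eq.~(\ref{trans}) in $M$. Targets with zeros are uniform limits of positive ones, so we obtain the following.

\begin{theorem}\label{t3}
Let $\alpha\ne\gamma$ and $m_1\ne m_2$, and let $\mathcal I\subset(\max(0,V_0),\infty)$ be a compact interval. For every continuous $\mathcal T_*:\mathcal I\to[0,1]$ and every $\delta>0$, there is a grading of width less than $\delta$ whose transmittivity satisfies $|\mathcal T-\mathcal T_*|<\delta$ on $\mathcal I$.
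\end{theorem}

\section{Ground state at abrupt heterojunctions}\label{s5}

Resolvent convergence does not detect eigenvalues that escape to $-\infty$. Let $\nu\ne0$, and let $E_0$ be the bottom of the spectrum of $\hat T$. We determine the supremum of $E_0$ over all gradings of a given optical width.

Define $z\in(0,\min\{1,1/|r|\})$ and $K>0$ by
\begin{equation}\label{K}
\Lambda=\int_0^z\frac{\dd s}{(1-s^2)(1-r^2s^2)},\qquad K=\int_0^z\frac{s\,\dd s}{(1-s^2)\sqrt{1-r^2s^2}} .
\end{equation}
The first integral is increasing in $z$ and diverges at the end of the range, so $z$ is unique. In eq.~(\ref{ray}), replacing $\sigma(y)$ by $\Lambda-\sigma(\ell-y)$ reverses the sign of $r$, and rescaling $y$ shows that $\ell^2E_0$ is scale invariant. We may therefore assume $r\ge0$ and $\ell=K$, and we will show that the supremum is then $-1$. In this section primes denote $\dd/\dd y$.

\medskip\noindent\emph{Two Riccati equations.}
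Put
\[
A=1-r,\qquad B=1+r,\qquad d=\sqrt{1-r^2z^2},\qquad t=\sqrt{\frac{1+rz}{1-rz}} .
\]
From $td=1+rz$ and $d=t(1-rz)$ we get
\begin{equation}\label{ids}
1+t+rz=t(1+d),\qquad rz(1+t)=(t-1)(1+d).
\end{equation}
Let $S$ and $C$ solve $S'=C$ and $C'=ABS$, with $S(0)=0$ and $C(0)=1$. Then
\begin{equation}\label{SC}
S(K)=\frac{z^2}{(1+d)\sqrt{1-z^2}},\qquad C(K)=\frac1{\sqrt{1-z^2}}-S(K).
\end{equation}
Indeed, as functions of $z$, the right hand sides solve the same initial value problem, since $\dd K/\dd z=z/((1-z^2)d)$. Eq.~(\ref{SC}) holds for all smaller $z$ as well, so $S>0$ on $(0,K]$.

Let $P_0=1-(1+t)/z$ and $X=C+AP_0S$. Eqs.~(\ref{ids}) and (\ref{SC}) give
\[
X(K)=\frac{t(1-z)}{\sqrt{1-z^2}},\qquad P_0C(K)+BS(K)=\frac{P_0+zt}{\sqrt{1-z^2}} .
\]
Since $S(K)X(y)=S(K-y)+X(K)S(y)$, the function $X$ is positive on $[0,K]$. Thus $P=(P_0C+BS)/X$ is smooth there, and
\begin{equation}\label{P}
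P'=B-AP^2,\qquad P(0)=1-\frac{1+t}z,\qquad P(K)=-1-\frac{1+t^{-1}}z .
\end{equation}
The same formulas with $(r,z)$ replaced by $(-r,-z)$ leave $t,d,K,S,C$ unchanged. They give a smooth $Q$ on $[0,K]$ with
\begin{equation}\label{Q}
Q'=A-BQ^2,\qquad Q(0)=1+\frac{1+t}z,\qquad Q(K)=-1+\frac{1+t^{-1}}z .
\end{equation}
From $X'/X=AP$ and its counterpart for $Q$,
\[
A\int_0^KP\,\dd y=\artanh rz-\artanh z,\qquad B\int_0^KQ\,\dd y=\artanh rz+\artanh z .
\]
Therefore
\begin{equation}\label{fuel}
\frac12\int_0^K(Q-P)\,\dd y=\frac{\artanh z-r\artanh rz}{1-r^2}=\Lambda .
\end{equation}
For $r=1$ the equality of the outer terms follows by continuity in $r$ at fixed $z$.

\medskip\noindent\emph{The extremal profile.}
Put $p=(P+Q)/2$ and $q=(Q-P)/2$. By eqs.~(\ref{P}) and (\ref{Q}),
\begin{equation}\label{pq}
p'=1-p^2-q^2-2rpq,\qquad q'=-2pq-r(1+p^2+q^2),
\end{equation}
with $p(0)=1$, $p(K)=-1$, and $q>0$ at both ends. In fact $q>0$ throughout. If $r>0$, then $q'<0$ at any zero of $q$, so $q$ could not become positive again. If $r=0$, the equation for $q$ is linear and homogeneous.

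Let $\sigma_*=\int_0^yq$ on $[0,K]$, continued by constants. By eq.~(\ref{fuel}) it increases from $0$ to $\Lambda$. Let $u_*=\exp\int_0^yp$ on $[0,K]$, continued by $e^{y}$ on the left and by $u_*(K)e^{K-y}$ on the right. Then $u_*$ is $C^1$, and eq.~(\ref{pq}) gives
\[
-e^{-2r\sigma_*}\big(e^{2r\sigma_*}u_*'\big)'-\sigma_*'^2u_*=-u_* .
\]
A positive eigenfunction is the ground state. So for $\sigma_*$ the minimum of the quotient (\ref{ray}) is $-1$.

\medskip\noindent\emph{A trial function for every profile.}
Let $\sigma$ be any Lipschitz function equal to $0$ for $y\le0$ and to $\Lambda$ for $y\ge K$. Take
\[
u=\exp\Big(\sigma+\int_0^yP\Big)\quad\text{on }[0,K],
\]
continued by $e^y$ and $u(K)e^{K-y}$. Put $\Omega=e^{2r\sigma}u^2=\exp(2B\sigma+2\int_0^yP)$. Using eq.~(\ref{P}) and $2-A=B$, we find on $[0,K]$
\[
(\Omega P)'=B\,\Omega\,(2\sigma'P+P^2+1)=B\,e^{2r\sigma}\big(u'^2-\sigma'^2u^2+u^2\big).
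\]
Integrating, and adding the two exponential tails, gives
\begin{equation}\label{calib}
\int_\R e^{2r\sigma}\big(u'^2-\sigma'^2u^2+u^2\big)\dd y=1-\frac{P(0)}B+\Omega(K)\Big(1+\frac{P(K)}B\Big).
\end{equation}
The right hand side does not depend on $\sigma$, because $\sigma(K)=\Lambda$ is fixed. For $\sigma=\sigma_*$ we have $u=u_*$, since $q+P=p$, and the left hand side vanishes. Hence eq.~(\ref{calib}) vanishes for every $\sigma$, and $E_0\le-1$.

\medskip\noindent\emph{Sharpness.}
Approximate $q$ in $L^2(0,K)$ by nonnegative functions in $C_c^\infty(0,K)$ with integral $\Lambda$. Through eq.~(\ref{vars}) these define gradings of optical width $K$. Their weights $e^{2r\sigma}$ converge uniformly, and $\sigma'^2\to\sigma_*'^2$ in $L^1$. Since $\|u\|_\infty\le\|u\|_{H^1}$, both quadratic forms in eq.~(\ref{ray}) converge uniformly on the unit ball of $H^1$. So $E_0\to-1$. Undoing the scaling gives the following.

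\begin{theorem}\label{t4}
Let $\alpha\ne\gamma$ and $m_1\ne m_2$, and let $K$ be given by eq.~(\ref{K}). Every smooth positive mass profile of optical width $\ell$ joining $m_1$ to $m_2$, monotone or not, satisfies
\begin{equation}\label{bound}
E_0\le-\frac{K^2}{\ell^2}.
\end{equation}
The constant cannot be improved, even among monotone profiles.
\end{theorem}

For $\beta=-\frac12$ we have $r=0$ and $z=\tanh\Lambda$, and the bound becomes
\[
E_0\le-\frac1{\ell^2}\left[\ln\cosh\Big(\frac{\alpha-\gamma}2\ln\frac{m_2}{m_1}\Big)\right]^2 .
\]
This covers the Li--Kuhn ordering and both sets of \cite{vtf}.

A grading has $\ell^2\le w^2\max(m_1,m_2)$. So for $\alpha\ne\gamma$,
\[
\inf\operatorname{spec}\hat H\le\max(0,V_0)-\frac{K^2}{w^2\max(m_1,m_2)},
\]
which tends to $-\infty$ along every sequence of gradings with $w\to0$. For $\alpha=\gamma$, eq.~(\ref{split}) gives $\hat H\ge\min(0,V_0)$ for all gradings.

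\section{Discussion of Results}\label{s6}

Theorems \ref{t1}--\ref{t3} prove the qualitative claim of \cite{vtf}, that eq.~(\ref{MB}) is not needed for transport. They extend it from two orderings to all orderings, and from one matching condition to all admissible ones.

The particular condition of \cite{vtf}, continuity of $\psi$ and $m^{-1/2}\psi'$, is not an abrupt limit. It multiplies the current by $\sqrt{m_1/m_2}$. The reflectivity stated there is nevertheless attained. It is $1-\mathcal T$ for $M=I$ and $\beta=-\frac12$ in eq.~(\ref{trans}), and then $\mathcal T\to1$ at high energy, not $m_2/m_1$. The same test applies to any other proposal, such as those used in \cite{valencia}. For $\alpha\neq\gamma$, a real, energy independent connection rule is an abrupt limit if and only if it conserves the current.

The impenetrable wall of Morrow and Brownstein is one of the limits in Theorem \ref{t2}. For $\beta=-\frac12$ and $V_0=0$, squeezing a \emph{fixed} shape gives an operator $-\dd^2/\dd y^2+\varepsilon^{-2}\mathcal V(y/\varepsilon)$. Golovaty and Hryniv \cite{gh} showed that such operators converge to the Dirichlet wall, unless $\mathcal V$ has a zero energy resonance, when the limit is a constant diagonal matching matrix. The squeezed multilayers of \cite{zz} give constant triangular matrices. Theorem \ref{t1} shows what becomes possible when the shape of the mass profile may vary.

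Two ideas in section \ref{s3} come from the theory of ordinary potentials. The use of three nearby $\delta$ interactions in Step 2 is due to Cheon and Shigehara \cite{cs}, and norm resolvent convergence for such a scheme was proved in \cite{enz}. The approximation of canonical systems by rank one pieces in Step 3 was used by Hur \cite{hur} to show that Schr\"odinger Weyl functions are dense among Herglotz functions. In those works the potential can be chosen freely. Here the only control is a monotone mass with fixed end values. The induced term is attractive, the integral of its square root is prescribed, and the width tends to zero. What overcomes these constraints is that attractive wells suffice, and that by eq.~(\ref{step}) they use up an arbitrarily small part of the mass contrast.

Theorem \ref{t4} turns the divergence observed in \cite{teh} into an inequality that holds for all profiles, with the best constant. Extremal eigenvalues under integral constraints on a potential have been studied on bounded intervals \cite{kv,vlad}. We have not found eq.~(\ref{bound}) in that literature.

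The gradings of section \ref{s3} are finely tuned and involve several length scales. Our results concern the operator (\ref{roos}). We do not claim that the effective mass approximation describes a real crystal on such scales.

\section{Conclusion}\label{s7}

For two different masses, the condition $\alpha=\gamma$ is equivalent to uniqueness of the abrupt limit. It is also equivalent to the energy staying bounded below in that limit. It is not necessary for transmission. When it fails, monotone gradings produce every admissible matching condition, so the ordering alone predicts nothing about the transmission curve of an abrupt junction. It does force a bound state at or below $-K^2/\ell^2$ for the kinetic energy operator, and this bound is sharp.

\begin{thebibliography}{99}
\bibitem{roos} O. von Roos, Phys. Rev. B 27, 7547 (1983).
\bibitem{balian} R. Balian, D. Bessis, G. A. Mezincescu, Phys. Rev. B 51, 17624 (1995).
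\bibitem{gadella} M. Gadella, \c{S}. Kuru, J. Negro, Phys. Lett. A 362, 265 (2007).
\bibitem{cunden} F. D. Cunden, G. Gramegna, M. Ligab\`o, arXiv:2505.16913.
\bibitem{mb} R. A. Morrow, K. R. Brownstein, Phys. Rev. B 30, 678 (1984).
\bibitem{teh} J. Thomsen, G. T. Einevoll, P. C. Hemmer, Phys. Rev. B 39, 12783 (1989).
\bibitem{vtf} M. Vubangsi, M. Tchoffo, L. C. Fai, arXiv:1408.2104.
\bibitem{valencia} R. Valencia-Torres, J. Garc\'ia-Ravelo, E. Chore\~no-Ortiz, J. Avenda\~no, arXiv:2604.23011.
\bibitem{potapov} V. P. Potapov, Trudy Moskov. Mat. Obshch. 4, 125 (1955).
\bibitem{debranges} L. de Branges, \emph{Hilbert Spaces of Entire Functions} (Prentice-Hall, 1968).
\bibitem{remling} C. Remling, \emph{Spectral Theory of Canonical Systems} (De Gruyter, 2018), Chs. 4 and 5.
\bibitem{riblet} H. J. Riblet, IRE Trans. Microwave Theory Tech. 5, 36 (1957).
\bibitem{olver} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, 1974).
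\bibitem{gh} Yu. D. Golovaty, R. O. Hryniv, arXiv:0911.1046 and arXiv:1108.5345.
\bibitem{zz} A. V. Zolotaryuk, Y. Zolotaryuk, arXiv:2112.08510.
\bibitem{cs} T. Cheon, T. Shigehara, Phys. Lett. A 243, 111 (1998).
\bibitem{enz} P. Exner, H. Neidhardt, V. A. Zagrebnov, Commun. Math. Phys. 224, 593 (2001).
\bibitem{hur} I. Hur, arXiv:1501.01268.
\bibitem{kv} E. S. Karulina, A. A. Vladimirov, arXiv:1206.5081.
\bibitem{vlad} A. A. Vladimirov, arXiv:1602.05228.
\end{thebibliography}

\end{document}
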